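\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ci}{\mathcal{C}_\infty}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Moderate deviations for the chemical distance]{A short proof of moderate deviations for the chemical distance in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}
\keywords{Percolation, chemical distance, moderate deviations, convex distance, Borsuk--Ulam theorem}

\begin{abstract}
Garet and Marchand bounded the moderate deviations of the graph distance in supercritical Bernoulli percolation and deduced a rate of convergence in the shape theorem. We give a short proof of their theorems. For the random fluctuations, we apply Talagrand's convex distance inequality to the distance itself, with no auxiliary metric. To compare the mean with the limiting norm, we cut a single geodesic into $d+1$ pieces by the Borsuk--Ulam theorem, following Burago's treatment of periodic metrics.
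\end{abstract}

\maketitle

\section{Introduction and results}

Fix $d\ge2$ and $p>p_c(\Zd)$. Under $\P$, the edges of $\Zd$ are independently open with probability $p$ and closed otherwise. We write $a\conn b$ when an open path joins $a$ to $b$, $\Cl(a)$ for the open cluster of $a$, and $\Ci$ for the almost surely unique infinite cluster. The $\ell^1$ norm is $\|\cdot\|$, and $\Lambda(r)=\{a\in\Zd:\|a\|\le r\}$. The letters $C$ and $c$ stand for positive constants that depend only on $d$ and $p$ and may change from one occurrence to the next.

The chemical distance $D(a,b)$ is the least number of edges in an open path from $a$ to $b$. Garet and Marchand~\cite{GM04} showed that there is a norm $\mu$ such that, for each $y\in\Zd\setminus\{0\}$, almost surely on $\{0\in\Ci\}$,
\begin{equation}\label{defmu}
D(0,ky)/k\to\mu(y)\quad\text{along the infinite set }\{k\ge1: ky\in\Ci\}.
\end{equation}
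They studied the large deviations in~\cite{GM07} and the moderate deviations in~\cite{GM10}. Our purpose is to reprove the main theorem of the latter paper.

\begin{theorem}\label{thD}
There are $C,c>0$ with the following properties. For all $y\in\Zd$,
\begin{equation}\label{L1}
\E\bigl(|D(0,y)-\mu(y)|\,\mathbf 1_{\{0\conn y\}}\bigr)\le C\sqrt{\|y\|}\,\log(1+\|y\|).
\end{equation}
For all $y\ne0$ and $C(1+\log\|y\|)\le x\le\sqrt{\|y\|}$,
\begin{equation}\label{modD}
\P\bigl(|D(0,y)-\mu(y)|>x\sqrt{\|y\|},\ 0\conn y\bigr)\le Ce^{-cx}.
\end{equation}
Almost surely on $\{0\in\Ci\}$, for all large $t$,
\begin{equation}\label{shape}
\mathcal B_\mu(t-C\sqrt t\log t)\cap\Ci\subset\{y\in\Zd:D(0,y)\le t\}\subset\mathcal B_\mu(t+C\sqrt t\log t),
\end{equation}
where $\mathcal B_\mu(t)=\{y\in\R^d:\mu(y)\le t\}$.
\end{theorem}

As in~\cite{GM10}, we work with a version of $D$ that is always finite. Let $a^*$ be the point of $\Ci$ nearest to $a$ for $\|\cdot\|$, ties being broken by a fixed ordering of the vectors $a^*-a$. Put
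\[
D^*(a,b)=D(a^*,b^*),\qquad h(y)=\E D^*(0,y).
\]
Then $D^*$ is stationary, satisfies the triangle inequality, and equals $D$ on $\Ci\times\Ci$. Theorem~\ref{thD} will follow from the second theorem of~\cite{GM10}, which we also reprove.

\begin{theorem}\label{thDstar}
There are $C,c>0$ such that, for all $y\in\Zd\setminus\{0\}$ and all $x\ge C(1+\log\|y\|)$,
\begin{gather}
\Var D^*(0,y)\le C\|y\|\log(1+\|y\|),\label{var}\\
\P\bigl(|D^*(0,y)-h(y)|>x\sqrt{\|y\|}\bigr)\le Ce^{-cx},\label{modh}\\
0\le h(y)-\mu(y)\le C\sqrt{\|y\|}\,\log(1+\|y\|),\label{mean}\\
\P\bigl(|D^*(0,y)-\mu(y)|>x\sqrt{\|y\|}\bigr)\le Ce^{-cx}.\label{modmu}
\end{gather}
\end{theorem}

The original statement also restricts $x$ to be at most a multiple of $\sqrt{\|y\|}$; we do not need this. Inequality~\eqref{modmu} is immediate from~\eqref{modh} and~\eqref{mean}. Two tasks remain, the same as in Kesten's work~\cite{Kesten} on first-passage percolation:
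\begin{itemize}
\item to show that $D^*(0,y)$ is concentrated around $h(y)$;
\item to show that $h(y)$ is close to $\mu(y)$.
\end{itemize}

The difficulty in the first task is that closing one edge can increase the distance by an arbitrary amount. Garet and Marchand add long edges inside mesoscopic boxes, prove concentration for the new metric with the inequalities of Boucheron, Lugosi and Massart~\cite{BLM} and a variant of them, and then compare the two metrics. Dembin~\cite{Dembin} later obtained a sublinear variance bound, and Can and Nguyen~\cite{CN} obtained subdiffusive concentration along an axis. These sharper results take more work: the proof in~\cite{CN} involves truncated weights, entropy inequalities and greedy lattice animals.

We keep the boxes of~\cite{GM10} and the choice of their size, but we leave the metric unchanged. Our tool is the convex distance inequality, which Talagrand himself applied to first-passage percolation~\cite[Section~8.3]{Tal}. It compares two \emph{sets} of configurations, so all atypical configurations can be discarded beforehand. A geodesic of one typical configuration can then be repaired in another, by the familiar device of a detour between the first and last visits to a box.

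For the second task, \cite{GM10} follows Alexander~\cite{Alex}: one counts skeletons of paths, applies a BK-type inequality, and invokes the convex hull approximation theorem. Tessera~\cite{Tessera} found a more elementary route in first-passage percolation. He reads off from one typical configuration that the mean distance is almost geodesic, and concludes by an induction on scales that compares balls with their convex hulls.

We borrow from Tessera the use of one typical configuration, and replace the rest by the argument with which Burago~\cite{Burago} showed that a periodic metric stays within bounded distance of a norm. A geodesic from $0$ to $2y$ can be cut into $d+1$ pieces that reassemble into two paths from $0$ to $y$. Hence $2h(y)-h(2y)$ is at most of the order of the random fluctuations, and a geometric series gives~\eqref{mean}. The cutting lemma is a form of the Hobby--Rice theorem~\cite{HR}. Tran and Yu~\cite{TY} used Burago's argument in periodic homogenization. As far as we recall, the Hobby--Rice theorem also appears in Cooperman's adaptation~\cite{Coop} of Alexander's method to the G equation, and we claim no priority for its use in a random medium.

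Section~2 lists the percolation estimates that we take from the literature, draws a tail bound for $D^*$ from them, and derives Theorem~\ref{thD} from Theorem~\ref{thDstar}. Section~3 proves~\eqref{var} and~\eqref{modh}, and Section~4 proves~\eqref{mean}. No result of~\cite{GM10} is used.

\section{Some estimates}

\subsection{Classical estimates}

Let $R=\sup\{\|a\|:a\in\Cl(0)\}$. There is a constant $\rho$ such that, for all $r\ge0$ and $y\in\Zd$,
\begin{align}
\P(r<R<\infty)&\le Ce^{-cr},\label{finite}\\
\P(\|0^*\|>r)&\le Ce^{-cr},\label{hole}\\
\P\bigl(0\conn y,\ D(0,y)>\rho\|y\|\bigr)&\le Ce^{-c\|y\|}.\label{AP}
\end{align}
For~\eqref{finite}, see~\cite[Theorems 8.18 and 8.21]{Grimmett}. Inequality~\eqref{AP} is Theorem~1.1 of Antal and Pisztora~\cite{AP}. Inequality~\eqref{hole} is standard. When $d\ge3$, a thick enough slab percolates~\cite{GrM}, and $\Lambda(r)$ meets of the order of $r$ disjoint translates of it, which give independent chances of reaching infinity. When $d=2$, the event forces a circuit around $\Lambda(r)$ in the subcritical dual percolation.

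\subsection{A tail bound for $D^*$}

\begin{lemma}\label{tail}
There is an integer $K\ge1$ such that, for all $y\in\Zd$ and all real $r\ge\max(1,\|y\|)$,
\[
\P(D^*(0,y)>Kr)\le Ce^{-cr}\qquad\text{and}\qquad h(y)\le K\|y\|.
\]
\end{lemma}

\begin{proof}
We travel from $0$ to $y$ through the distant point $z=\lceil4r\rceil e_1$. By~\eqref{hole}, \eqref{AP} and a union bound, the following hold with probability at least $1-Cr^{2d}e^{-cr}$:
\begin{itemize}
\item $0^*$, $y^*$, $z^*$ are within distance $r$ of $0$, $y$, $z$ respectively;
\item $D(a,b)\le\rho\|a-b\|$ for all $a,b\in\Lambda(6r)$ with $a\conn b$ and $\|a-b\|\ge r$.
\end{itemize}
In that case $\|0^*\|,\|y^*\|\le2r$ and $3r\le\|z^*\|\le6r$. Thus $\|0^*-z^*\|$ and $\|y^*-z^*\|$ lie in $[r,8r]$, and $D^*(0,y)\le16\rho r$. This gives the first bound for any $K\ge16\rho$.

In particular $h$ is finite. Stationarity and the triangle inequality give $h(y+y')\le h(y)+h(y')$, so the second bound holds once $K\ge\max_{\|e\|=1}h(e)$.
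\end{proof}

The constant $K$ is fixed from now on.

\subsection{Proof of Theorem~\ref{thD}}

Assume Theorem~\ref{thDstar}. Since~\eqref{L1} is trivial for $y=0$, let $y\ne0$. On $\{0\conn y,\ R=\infty\}$ we have $D(0,y)=D^*(0,y)$. On $\{0\conn y,\ R<\infty\}$ we have $\|y\|\le R$, so that $\mu(y)\le CR$ and $D(0,y)\le|\Cl(0)|\le(2R+1)^d$. The left side of~\eqref{L1} is therefore at most
\[
\sqrt{\Var D^*(0,y)}+|h(y)-\mu(y)|+C\,\E\bigl[(1+R)^d\mathbf 1_{\{R<\infty\}}\bigr],
\]
and~\eqref{L1} follows from~\eqref{var}, \eqref{mean} and~\eqref{finite}. Likewise, \eqref{modD} follows from~\eqref{modmu}, because $\P(\|y\|\le R<\infty)\le Ce^{-c\|y\|}\le Ce^{-cx}$.

For~\eqref{shape}, take $x=L(1+\log\|y\|)$ in~\eqref{modmu}, with a constant $L$ so large that the probabilities are summable over $y$. By the Borel--Cantelli lemma, almost surely, for all large $t$,
\[
\max_{\|y\|\le t}|D^*(0,y)-\mu(y)|\le2L\sqrt t\log t.
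\]
Let $0,y\in\Ci$, so that $D^*(0,y)=D(0,y)$. Both $D(0,y)$ and, by~\eqref{defmu}, $\mu(y)$ are at least $\|y\|$. So if either of them is at most $t$, they differ by at most $2L\sqrt t\log t$. This gives both inclusions. \qed

\section{Moderate deviations}

Let $t\ge1$ be an integer and put $r=dt$. Partition $\Zd$ into the cubes $tz+\{0,\dots,t-1\}^d$, $z\in\Zd$. The \emph{block} of a cube is the set of edges $\{a,a+e_i\}$ with $a$ in the cube and $1\le i\le d$. The blocks partition the edges, and we use two facts about them.
\begin{itemize}
\item Any two endpoints of edges of the same block are within distance $r$.
\item A lattice path of length $M$ uses at most $2^d(M/t+1)$ blocks, because each stretch of at most $t$ edges meets at most $2^d$ cubes.
\end{itemize}
Call a point $a$ \emph{good} if
\begin{enumerate}
\item[(i)] $\|a^*-a\|\le r$;
\item[(ii)] $a\in\Ci$ or $\Cl(a)\subset a+\Lambda(r)$;
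\item[(iii)] $D^*(a,b)\le Kr$ for all $b\in a+\Lambda(r)$.
\end{enumerate}
By~\eqref{hole}, \eqref{finite} and Lemma~\ref{tail}, a given point fails to be good with probability at most $Ce^{-ct}$.

\begin{lemma}\label{repair}
Let $\gamma$ be a lattice path from $a$ to $b$, of length $|\gamma|$, whose vertices are all good. If its closed edges lie in at most $j$ blocks, then
\[
D^*(a,b)\le|\gamma|+(2j+1)Kr.
\]
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is open. If $a\in\Ci$, then $D^*(a,b)=D(a,b)\le|\gamma|$. Otherwise $\|b-a\|\le r$ by (ii), and $D^*(a,b)\le Kr$ by (iii). This settles the case of an open path, and in particular the case $j=0$.

We continue by induction on $j$. Let $Q$ be the block containing the first closed edge of $\gamma$. Let $\gamma'$ be the part of $\gamma$ before this edge, ending at $a'$. Let $\gamma''$ be the part of $\gamma$ after its last edge in $Q$, starting at $b'$. Then $\gamma'$ is open, $\|a'-b'\|\le r$, and the closed edges of $\gamma''$ lie in at most $j-1$ blocks. Hence
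\begin{align*}
D^*(a,b)&\le D^*(a,a')+D^*(a',b')+D^*(b',b)\\
&\le(|\gamma'|+Kr)+Kr+\bigl(|\gamma''|+(2j-1)Kr\bigr).\qedhere
\end{align*}
\end{proof}

We now recall Talagrand's inequality~\cite[Theorem 4.1.1 and Lemma 4.1.2]{Tal}. Let $P$ be a product probability measure on a finite product of finite sets. For a nonempty subset $F$, put
\[
d_T(\omega,F)=\sup\Bigl\{\min_{\omega'\in F}\sum_{i:\,\omega_i\ne\omega'_i}\alpha_i\ :\ \alpha_i\ge0,\ \sum_i\alpha_i^2\le1\Bigr\}.
\]
Then $P(F)\,P(d_T(\cdot,F)\ge\tau)\le e^{-\tau^2/4}$ for all $\tau\ge0$.

We need only the following case. Let $k,\ell>0$. Suppose that each $\omega$ in a set $E$ comes with a set $I(\omega)$ of at most $\ell$ coordinates, such that every $\omega'\in F$ differs from $\omega$ in at least $k$ of these coordinates. The weights $\alpha=\ell^{-1/2}\mathbf 1_{I(\omega)}$ then give
\begin{equation}\label{tal}
P(E)P(F)\le e^{-k^2/(4\ell)}.
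\end{equation}

For the rest of this section, fix $y\ne0$ and write $n=\|y\|$ and $X=D^*(0,y)$.

\begin{lemma}\label{levels}
There are $C,c_0>0$ such that, for every integer $t\ge1$ with $dt\le n$, every $s\in\R$ and every $u\ge6Kdt$,
\[
\P(X\le s)\,\P(X\ge s+u)\le e^{-c_0u^2/(nt)}+Cn^de^{-c_0t}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the event that $X\le Kn$ and that every point of $\Gamma=\Lambda((K+1)n)$ is good. By Lemma~\ref{tail} and a union bound, $\P(G^c)\le Cn^de^{-ct}$. Put
\[
E=G\cap\{X\le s\},\qquad F=G\cap\{X\ge s+u\}.
\]
The product in the statement is at most $\P(E)\P(F)+2\P(G^c)$, so it suffices to bound $\P(E)\P(F)$.

Given $\omega\in E$, choose a shortest $\omega$-open path $\gamma$ from $a=0^*(\omega)$ to $b=y^*(\omega)$. By (i), $\|a\|\le r$ and $\|b-y\|\le r$. Since $|\gamma|\le Kn$ and $r\le n$, the path stays in $\Gamma$. The set $I(\omega)$ of blocks that it uses has at most $\ell=2^{d+1}Kn/t$ elements.

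Let $\omega'\in F$, and let $j$ be the number of blocks of $I(\omega)$ on which $\omega'$ differs from $\omega$. Every edge of $\gamma$ that is closed in $\omega'$ lies in one of these $j$ blocks. Apply Lemma~\ref{repair} to $\gamma$ and property (iii) to $0$ and $y$, all in the configuration $\omega'$:
\[
s+u\le X(\omega')\le Kr+\bigl(|\gamma|+(2j+1)Kr\bigr)+Kr\le s+(2j+3)Kr.
\]
As $u\ge6Kr$, this forces $j\ge k:=u/(4Kr)$.

Take as coordinates the states of the finitely many blocks that have an edge in $\Gamma$. We have checked the hypothesis of~\eqref{tal} for the projections of $E$ and $F$ onto these coordinates. Projecting a set cannot decrease its probability, so
\[
\P(E)\P(F)\le e^{-k^2/(4\ell)}\le e^{-cu^2/(nt)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{var} and~\eqref{modh}]
Let $m$ be a median of $X$ and put $\lambda=\log(1+n)$. We claim that
\begin{equation}\label{bern}
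\P\bigl(|X-m|\ge x\sqrt n\bigr)\le C\exp\Bigl(-\frac{cx^2}{x+\lambda}\Bigr)\qquad\text{for all }x\ge0.
\end{equation}

First let $x\ge3K\sqrt n$. Since $0\le m\le2h(y)\le2Kn<x\sqrt n$, the event in~\eqref{bern} implies $X\ge x\sqrt n$. Lemma~\ref{tail}, with $x\sqrt n/(3K)$ in the role of $r$, bounds its probability by $Ce^{-cx}$, which is enough.

Next let $1\le x\le3K\sqrt n$. Put $\kappa=2d/c_0$, and suppose that $n$ is large enough to ensure $6Kd(2+\kappa\lambda)\le\sqrt n$. Take
\[
u=x\sqrt n,\qquad t=\lceil x+\kappa\lambda\rceil\le(2+\kappa\lambda)x.
\]
Then $6Kdt\le u\le3Kn$, so Lemma~\ref{levels} applies. Using it with $s=m$ and with $s=m-u$, and noting that $n^d\le e^{c_0t/2}$, we get
\[
\P(|X-m|\ge u)\le4e^{-c_0x^2/t}+Ce^{-c_0t/2}.
\]
This gives~\eqref{bern}, because $x\le t\le C(x+\lambda)$. In all remaining cases $x$ is bounded by a constant, and~\eqref{bern} holds after increasing $C$.

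Integrating~\eqref{bern} yields
\[
\E(X-m)^2\le Cn\int_0^\infty x\bigl(e^{-cx}+e^{-cx^2/\lambda}\bigr)\,dx\le Cn\lambda.
\]
This proves~\eqref{var}, and also shows that $|h(y)-m|\le C\sqrt{n\lambda}$. If $x$ exceeds a large enough multiple of $1+\log n$, we therefore have $|h(y)-m|\le x\sqrt n/2$ and $\lambda\le x/2$. Then~\eqref{bern}, applied to $x/2$, gives~\eqref{modh}.
\end{proof}

\section{Asymptotics of the mean value}

It remains to prove~\eqref{mean}. For a constant $L$ and an integer $N\ge2$, let $H_N$ be the event that
\[
|D^*(a,b)-h(b-a)|\le L\sqrt N\log N\qquad\text{for all }a,b\in\Lambda(N).
\]
For each pair $a\ne b$, apply~\eqref{modh} to $b-a$ with $x=L\sqrt{N/\|b-a\|}\,\log N\ge(L/\sqrt2)\log N$. There are $O(N^{2d})$ pairs, so we can fix $L$ large enough that
\begin{equation}\label{typical}
\P(H_N^c)\le CN^{-2}.
\end{equation}

\begin{lemma}\label{limit}
For all $y\in\Zd\setminus\{0\}$, we have $\mu(y)=\lim_{k\to\infty}h(ky)/k\le h(y)$.
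\end{lemma}

\begin{proof}
By subadditivity, $h(ky)/k$ converges to its infimum, which is at most $h(y)$. By~\eqref{typical} and the Borel--Cantelli lemma, $D^*(0,ky)/k$ converges almost surely to the same limit. As $D^*=D$ on $\Ci\times\Ci$ and $\P(0\in\Ci)>0$, \eqref{defmu} shows that this limit is $\mu(y)$.
\end{proof}

The next lemma is a lattice version of the cutting lemma of Hobby--Rice and Burago. We include the standard proof, which goes back to Pinkus~\cite{Pinkus}. It rests on the Borsuk--Ulam theorem: every continuous odd map from the unit sphere $S^d\subset\R^{d+1}$ to $\R^d$ has a zero~\cite[Theorem 2.1.1]{Mat}.

\begin{lemma}\label{cut}
Let $(\gamma(0),\dots,\gamma(M))$ be a lattice path from $0$ to $2y$. There are integers $0=k_0\le k_1\le\dots\le k_{d+1}=M$ and a partition $\{0,\dots,d\}=I_+\cup I_-$ such that the increments $w_i=\gamma(k_{i+1})-\gamma(k_i)$ satisfy
\[
\Bigl\|y-\sum_{i\in I_+}w_i\Bigr\|\le d\qquad\text{and}\qquad\Bigl\|y-\sum_{i\in I_-}w_i\Bigr\|\le d.
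\]
\end{lemma}

\begin{proof}
Extend $\gamma$ to $[0,M]$ by linear interpolation. For $\xi=(\xi_0,\dots,\xi_d)\in S^d$, put $s_i=M\sum_{j<i}\xi_j^2$ for $0\le i\le d+1$, and
\[
\Phi(\xi)=\sum_{i=0}^d\sgn(\xi_i)\bigl(\gamma(s_{i+1})-\gamma(s_i)\bigr).
\]
The map $\Phi$ is odd. It is continuous, because the $i$th term has norm at most $M\xi_i^2$. Choose a zero $\xi$ of $\Phi$, and let $I_+=\{i:\xi_i>0\}$ and $I_-=\{i:\xi_i\le0\}$. The sums of $\gamma(s_{i+1})-\gamma(s_i)$ over $I_+$ and over $I_-$ are equal and add up to $2y$, so each equals $y$. Finally put $k_i=\lfloor s_i\rfloor$. Rounding one of the $d$ interior times changes each sum by a vector of norm at most $1$.
\end{proof}

Our key estimate is an approximate converse to the inequality $h(2y)\le2h(y)$.

\begin{prop}\label{doubling}
For all $y\in\Zd\setminus\{0\}$,
\[
2h(y)-h(2y)\le C\sqrt{\|y\|}\,\log(1+\|y\|).
\]
\end{prop}

We first use it to finish the proof of Theorem~\ref{thDstar}.

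\begin{proof}[Proof of~\eqref{mean}]
The lower bound is in Lemma~\ref{limit}. By the same lemma, $2^{-k}h(2^ky)\to\mu(y)$, so
\[
h(y)-\mu(y)=\sum_{k\ge0}\frac{2h(2^ky)-h(2^{k+1}y)}{2^{k+1}}\le C\sqrt{\|y\|}\sum_{k\ge0}2^{-k/2}\log(1+2^k\|y\|).
\]
Since $\log(1+2^k\|y\|)\le(k+1)\log(1+\|y\|)$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{doubling}]
Since $0\le h\le K\|\cdot\|$, we may assume that $\|y\|$ is large. Put $N=2K\|y\|$ and $\varepsilon=L\sqrt N\log N$. By the Harris--FKG inequality, $\P(0,2y\in\Ci)\ge\P(0\in\Ci)^2>0$. By Lemma~\ref{tail} and~\eqref{typical}, the probabilities of $\{D^*(0,2y)\le N\}$ and of $H_N$ tend to $1$ as $\|y\|\to\infty$. So there is a configuration in which all three events occur, and we fix one.

Let $\gamma$ be a shortest open path from $0$ to $2y$, and let $M=D^*(0,2y)\le N$ be its length. The path lies in $\Ci\cap\Lambda(N)$. Cut it according to Lemma~\ref{cut}. Since $H_N$ occurs,
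\[
M\le h(2y)+\varepsilon,\qquad h(w_i)\le D^*\bigl(\gamma(k_i),\gamma(k_{i+1})\bigr)+\varepsilon\le k_{i+1}-k_i+\varepsilon.
\]
Subadditivity and the bound $h\le K\|\cdot\|$ give $h(y)\le\sum_{i\in I}h(w_i)+Kd$, both for $I=I_+$ and for $I=I_-$. Adding these two inequalities, we obtain
\[
2h(y)\le M+(d+1)\varepsilon+2Kd\le h(2y)+(d+2)\varepsilon+2Kd.
\]
As $\varepsilon\le C\sqrt{\|y\|}\,\log(1+\|y\|)$, the proposition follows.
\end{proof}

\end{document}
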